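# Straightening star-isotopies: a short proof of the Shelukhin–Tonkonog–Vianna flux theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelukhin, Tonkonog and Vianna proved that, for the monotone fibre of a Gelfand–Cetlin fibration, the star-shape, the open moment polytope and the scaled dual Newton polytope coincide. We prove this without Fukaya algebras, virtual perturbations or neck-stretching. After multiplication by a circle, a Lagrangian isotopy with linear flux becomes a translation in a product neighbourhood, and there one almost complex structure serves for the whole isotopy. We also give a short proof of their concavity theorem for the invariant Ψ.

## 1. The theorems and what is new

Lagrangians are closed, connected, oriented and spin, and $S^1=\mathbb R/\mathbb Z$. A Lagrangian isotopy $\iota_t\colon L\to (X,\omega)$, $t\in[0,1]$, with images $L_t$ and $L_0=L$, defines closed 1-forms
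$$\alpha_t=\omega(\partial_t\iota_t,\,d\iota_t\,\cdot)$$
on $L$. Its flux up to time $t$ is $\int_0^t[\alpha_s]\,ds$. It is a *star-isotopy with flux $f$* if this equals $tf$ for all $t$, that is, if $[\alpha_t]\equiv f$. The *star-shape* $Sh^\star_L(X)\subset H^1(L;\mathbb R)$ is the set of all such $f$.

Suppose $L$ is *monotone*: $\omega=c\mu$ on $\pi_2(X,L)$, where $\mu$ is the Maslov index and $c>0$. For a class $\beta$ of Maslov index 2, let $n_\beta(L)$ be the count of holomorphic discs in class $\beta$ through a point of $L$. The Newton polytope of the potential $\sum n_\beta x^{\partial\beta}$ and its open dual are
$$\mathcal P_L=\operatorname{Conv}\{\partial\beta: n_\beta(L)\neq0\},\qquad \mathcal P_L^\vee=\{f:\langle f,a\rangle>-1\text{ for all }a\in\mathcal P_L\}.$$

A *Gelfand–Cetlin fibration* is a continuous map $\Phi\colon X^{2n}\to P$ onto a compact convex lattice polytope $P\subset\mathbb R^n$ that is a toric fibration away from the faces of codimension at least two. So over the interior and the open facets, $\Phi$ is the moment map of an effective $T^n$-action whose orbits are the fibres.

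We keep the names that the two principal theorems have in [STV].

**Theorem B.** *Let $X$ be a closed symplectic manifold, for example a Fano variety, with a Gelfand–Cetlin fibration $\Phi\colon X\to P$. Suppose $0\in\operatorname{int}P$ and $L=\Phi^{-1}(0)$ is monotone with constant $c$. Then, in $H^1(L;\mathbb R)=\mathbb R^n$,*
$$Sh^\star_L(X)=\operatorname{int}P=2c\cdot\mathcal P_L^\vee .$$

**Theorem A.** *Along any star-isotopy, $t\mapsto\Psi(L_t)\in(0,+\infty]$ is continuous and concave.*

The invariant $\Psi$ is defined from the Fukaya algebra and is recalled in §6.

**Previous work.** The only proofs of these theorems that I know are in [STV]; recent papers such as [BP] quote them from there. The proof of Theorem B there uses:

- the Fukaya algebras of the non-monotone Lagrangians $L_t$, and their minimal models;
- Theorem A, including the positivity of $\Psi$;
- two neck-stretching arguments.

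Earlier, Entov, Ganor and Membrez [EGM] bounded star-shapes of particular tori. The equality of polytopes alone has also been proved for certain toric degenerations [BGM, Theorem 4.4] and for almost toric four-manifolds [VW, Theorem 6.19]. Groman [G] proves concavity of a closed-string analogue of $\Psi$.

**What is new.** Sections 2–5 prove Theorem B with none of the ingredients listed above. They are replaced by a quadratic inequality (Lemma 1) and the flow of a vector field (Lemma 2). The only invariant used is the classical count of least-area discs on a fixed monotone Lagrangian. The argument also gives the bound $Sh^\star_L(X)\subset 2c\,\mathcal P_L^\vee$ of [STV] for every monotone $L$ in a closed $X$.

Theorem A is a statement about the Fukaya algebra, so its proof in §6 uses the same foundations as [STV], including Fukaya's trick. The simplification there is that one substitution replaces the $k$-types and $\mathbb Q$-independent valuations of [STV, §§4.2–4.4]. No reduction to finitely many classes is needed either.

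**Borrowed ideas.** Transporting an almost complex structure by a diffeomorphism is Fukaya's trick [F], normally applied to small isotopies. Playing persistent discs against an exact deformation of $\omega$ appears in [BEP, §1.6]. Recording time in an extra coordinate is the idea of Lagrangian suspension. Counting discs on a fibre near a facet is taken from [STV].

## 2. Three standard facts

**(D) Disc counts** (see [A, V]). Let $K$ be a monotone Lagrangian in a closed symplectic manifold $Y$. Let $\beta\in H_2(Y,K)$ have Maslov index 2 and $\partial\beta\ne0$. For a tame $J$ and $x\in K$, consider the unparametrised $J$-discs in class $\beta$ with a boundary marked point at $x$. This space is regular for generic $J$. Whenever it is regular, it is finite, and its signed count $n_\beta(K)$ is independent of $J$ and $x$.

This is the usual cobordism argument: the discs have least possible area, so they are simple [La] and cannot bubble. Since an empty moduli space is regular, *if $n_\beta(K)\neq0$ then $\beta$ contains a $J$-disc for every tame $J$.*

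**(M) The monotonicity lemma** [S, Proposition 4.3.1]. Let $J_0$ be a compatible almost complex structure on an open set $O$, and let $\Sigma\subset O$ be compact. There is $\hbar>0$ with the following property. If $J$ is tame and equals $J_0$ on $O$, then every $J$-disc that meets $\Sigma$ and has its boundary outside $O$ has area at least $\hbar$.

**(T) Toric normal form** [KL, Theorem 1.3]. Two symplectic toric manifolds, possibly non-compact, whose moment maps identify their orbit spaces with the same convex set are isomorphic.

## 3. Sliding along a collar

A *collar* in a symplectic manifold $(Y,\Omega)$ is an open subset $U\cong I\times S$ on which
$$\Omega=dr\wedge\eta+\sigma .$$
Here $I\ni0$ is an open interval with coordinate $r$, and $\eta,\sigma$ are closed forms on $S$.

By non-degeneracy, $\sigma$ is symplectic on $E=\ker\eta\subset TS$, and there is a unique vector field $R$ on $S$ with $\eta(R)=1$ and $\sigma(R,\cdot)=0$. Fix a $\sigma$-compatible complex structure $j$ on $E$, and put $|e|^2=\sigma(e,je)$. Each positive function $\varepsilon$ on $U$ defines an $\Omega$-compatible almost complex structure by
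$$J_\varepsilon\,\partial_r=\varepsilon R,\qquad J_\varepsilon|_E=j .$$

Let $K\subset S$ be a compact submanifold such that the $K_t=\{t\}\times K$ are Lagrangian, and let $\tau\in I$. Choose a compactly supported diffeomorphism $r\mapsto r-\chi(r)$ of $I$ taking $\tau$ to $0$. Thus $\chi'<1$ and $\chi(\tau)=\tau$. Choose also a compactly supported $\rho\colon S\to[0,1]$ equal to $1$ near $K$. The *slide* is
$$G(r,s)=(\psi(r,s),s),\qquad \psi=r-\rho(s)\chi(r).$$
Since $\partial_r\psi>0$, it extends by the identity to a diffeomorphism of $Y$. It takes $K_\tau$ to $K_0$.

**Lemma 1.**

(a) *$G^*\Omega$ tames $J_\varepsilon$ at every point where*
$$\varepsilon\,\chi^2\,\big\|d\rho|_E\big\|^2<4\,\partial_r\psi. \tag{1}$$

(b) *If $v$ is a disc with boundary on $K_0$, then $u=G^{-1}\circ v$ has boundary on $K_\tau$, and*
$$\Omega(u)=\Omega(v)+\tau\int_{\partial v}\eta .$$

*Proof.* We have
$$G^*\Omega=d\psi\wedge\eta+\sigma=\Omega-d(\rho\chi\,\eta).$$
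Stokes' theorem gives (b).

For (a), write a tangent vector as $w=a\,\partial_r+b\,\varepsilon R+e$ with $e\in E$. Then $J_\varepsilon w=-b\,\partial_r+a\,\varepsilon R+je$. With $m=\sqrt{a^2+b^2}$,
$$
\begin{aligned}
G^*\Omega(w,J_\varepsilon w)&=\varepsilon\,\partial_r\psi\; m^2-\varepsilon\chi\,d\rho(ae-b\,je)+|e|^2\\
&\ge \varepsilon\,\partial_r\psi\; m^2-\varepsilon|\chi|\,\big\|d\rho|_E\big\|\,m|e|+|e|^2 .
\end{aligned}
$$
Condition (1) says that this quadratic form in $(m,|e|)$ is positive definite. ∎

So, however long the slide, $J_\varepsilon$ and $G_*J_\varepsilon$ are both $\Omega$-tame once $\varepsilon$ is small.

## 4. Straightening a star-isotopy

The Lagrangians $L_t$ of a star-isotopy may intersect one another, so they need not be slices of a collar. We separate them by multiplying with a moving circle. Put
$$Y=X\times\mathbb T,\qquad \mathbb T=(\mathbb R/3\mathbb Z)_r\times S^1_\theta,\qquad \Omega=\omega+dr\wedge d\theta .$$

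**Lemma 2.** *For a star-isotopy with flux $f$, the Lagrangians*
$$K_t=L_t\times\{t\}\times S^1,\qquad 0\le t\le1,$$
*are the slices $\{t\}\times K$ of a collar in $Y$, and $[\eta|_{K_0}]=f+[d\theta]$.*

*Proof.* Since $[\alpha_t]$ is constant, $\alpha_t=\alpha_0+dh_t$ for a smooth function $h$ on $[0,1]\times L$. The closed form $\alpha_0+dh$ on $[0,1]\times L$ restricts to $\alpha_t$ on $\{t\}\times L$.

The map $(t,x)\mapsto(\iota_t(x),t)$ embeds $[0,1]\times L$ in $X\times\mathbb R/3\mathbb Z$. Extend this map and $h$ smoothly a little beyond $t=0,1$. Pulling back $\alpha_0+dh$ by a tubular neighbourhood projection gives a closed 1-form $\tilde\alpha$ near the image. Then
$$\eta=\tilde\alpha+d\theta$$
is a closed 1-form near $\bigcup_tK_t$, and $\eta|_{K_t}=\alpha_t+d\theta$.

Define a vector field $Z$ by $\Omega(Z,\cdot)=\eta$. It satisfies
$$dr(Z)=\Omega(Z,\partial_\theta)=\eta(\partial_\theta)=1 .$$
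The velocity $V=\partial_t\iota_t+\partial_r$ of the isotopy $K_t$ satisfies $\Omega(V,\cdot)|_{K_t}=\alpha_t+d\theta$. So $Z-V$ is $\Omega$-orthogonal to the Lagrangian $K_t$, and hence tangent to it. The flow $\phi^t$ of $Z$ therefore carries $K_0$ onto $K_t$ for $0\le t\le 1$.

By compactness, this flow is defined for $t\in I=(-\delta,1+\delta)$, with some $0<\delta<1$, on a neighbourhood $S$ of $K=K_0$ in the hypersurface $\{r=0\}$. Because $dr(Z)=1$, the map $(t,s)\mapsto\phi^t(s)$ is an open embedding of $I\times S$. It identifies $t$ with $r$, and $Z$ with the unit vector field along $I$.

The forms $\eta$ and $\sigma=\Omega-dr\wedge\eta$ are closed, and their contractions with $Z$ vanish. So they are pulled back from $S$. ∎

**Proposition 3.** *For every monotone Lagrangian $L$ in a closed symplectic manifold $X$,*
$$Sh^\star_L(X)\subset 2c\cdot\mathcal P_L^\vee .$$

*Proof.* Let $f$ be the flux of a star-isotopy, and let $n_\beta(L)\ne0$. We must show that $2c+\langle f,\partial\beta\rangle>0$, and we may assume $\partial\beta\neq0$.

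Since $\pi_2(\mathbb T,\{0\}\times S^1)=0$, the Lagrangian $K_0\subset Y$ is monotone with the same constant $c$. For a product almost complex structure, every holomorphic disc on $K_0$ has constant $\mathbb T$-component, and constant discs are regular. Regarding $\beta$ as a class in $H_2(Y,K_0)$, we get
$$n_\beta(K_0)=\pm n_\beta(L)\ne0 .$$

In the collar of Lemma 2, take a slide $G$ with $\tau=1$ and a constant $\varepsilon$ so small that (1) holds everywhere. Let $J$ be a compatible almost complex structure on $Y$ that equals $J_\varepsilon$ on the compact support of $G$. By Lemma 1(a), $G_*J$ is tame. By (D), there is a $G_*J$-disc $v$ on $K_0$ in class $\beta$.

Then $u=G^{-1}\circ v$ is a non-constant $J$-disc, so Lemma 1(b) gives
$$0<\Omega(u)=2c+\langle f,\partial\beta\rangle .\qquad ∎$$

## 5. The facets, and the proof of Theorem B

Assume the hypotheses of Theorem B. By (T), there are action-angle coordinates $(p,q)$ over $\operatorname{int}P$, with $\Phi=p$ and $\omega=\sum dp_i\wedge dq_i$. We identify $f\in\mathbb R^n$ with $[f\cdot dq]\in H^1(L;\mathbb R)$.

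**Proposition 4.** *Let $F\subset\{\langle p,\nu\rangle=-\lambda\}$ be a facet of $P$, with primitive inward normal $\nu$. Then $\lambda=2c$. Among the Maslov index 2 classes with boundary $\nu$, one has $n_\beta(L)=\pm1$ and the others have $n_\beta(L)=0$.*

*Proof.* **Step 1: a collar reaching the facet.** Choose the lattice basis so that $\nu=(1,0,\dots,0)$. Fix a point $o$ in the relative interior of $F$, and write
$$p=r\,o+(0,y),\qquad r\in\mathbb R,\quad y\in\mathbb R^{n-1},\qquad q=(q_1,q').$$
For small $\delta$, the convex set $Q=\{-\delta<r\le1,\ |y|<\delta\}$ is open in $P$ and meets $\partial P$ only in the relative interior of $F$.

By (T), $M=\Phi^{-1}(Q)$ is the corresponding subset of $\mathbb C\times T^*T^{n-1}$, with $\mathbb C$-coordinate
$$z=\sqrt{\lambda(1-r)/\pi}\;e^{2\pi iq_1}.$$
The coordinates $(z,y,q')$ identify $M$ with $D\times B$, where $D$ is an open disc and $B=\{|y|<\delta\}\times T^{n-1}$. Let $\mathrm{pr}\colon M\to B$ be the projection.

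The subset $U=\{r<1\}$ of $M$ is a collar, with
$$\eta=o\cdot dq,\qquad \sigma=dy\wedge dq',\qquad R=-\lambda^{-1}\partial_{q_1},\qquad K_t=\Phi^{-1}(t\,o),\qquad K_0=L .$$
The fields $\partial_r$ and $R$ span the tangent spaces of the fibres of $\mathrm{pr}$, and $E$ is their $\omega$-orthogonal complement.

Give $B$ the complex coordinates $y+iq'$. Define $J_0$ on all of $M$ to be the standard structure on the fibres $D$, and the lift of the structure of $B$ on their $\omega$-orthogonal complement. On that complement $\omega=\mathrm{pr}^*\sigma$, also at $z=0$ by continuity. Hence $J_0$ is compatible and $\mathrm{pr}$ is holomorphic. On $U$, with $j=J_0|_E$, we have $J_0=J_{\varepsilon_0}$ for a positive function $\varepsilon_0$.

**Step 2: the fibre discs.** For $0\le t<1$, exactly one *fibre disc* $\{r\ge t\}\times\{b\}$, with $b\in\{y=0\}\subset B$, passes through each point of $K_t$. It has area $\lambda(1-t)$ and boundary class $\nu$.

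Since $\mathrm{pr}$ is holomorphic, the linearised Cauchy–Riemann operator of a fibre disc preserves the vertical subbundle. It induces the standard $\bar\partial$ on the sub-pair $(\mathbb C,TS^1)$, of Maslov index 2, and on the quotient pair $(\mathbb C^{n-1},\mathbb R^{n-1})$. Both are onto, even when restricted to sections vanishing at a boundary point. So fibre discs have Maslov index 2 and are regular with the point constraint. Taking $t=0$, monotonicity gives $\lambda=2c$.

**Step 3: there are no other discs.** Put $N=\{r\ge0,\ |y|\le\delta/2\}\subset M$. For $\frac12\le\tau<1$, take a slide $G$ from $K_\tau$ to $L$ with $\rho=1$ on $\{|y|\le2\delta/3\}$.

Condition (1) restricts $\varepsilon$ only on $\operatorname{supp}\chi\times\operatorname{supp}d\rho$, a compact subset of $U\setminus N$. We can therefore satisfy it by decreasing $\varepsilon_0$ near that set only. Extend the resulting structure from the compact set $N\cup\operatorname{supp}G$ to a compatible $J$ on $X$. Then
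$$J=J_0\ \text{ on }N,\qquad G_*J\text{ is tame.}$$

Let $\Sigma$ be the topological boundary in $X$ of $\{r>\frac14,\ |y|<\delta/4\}$. It is a compact subset of
$$O=\operatorname{int}N\setminus\{r\ge\tfrac12,\ y=0\}.$$
A disc with boundary on $K_\tau$ that leaves $N$ must meet $\Sigma$. By (M), any such $J$-disc has area at least some $\hbar>0$ that does not depend on $\tau$. Fix $\tau$ so that $2c(1-\tau)<\hbar$.

Let $v$ be a $G_*J$-disc on $L$ with Maslov index 2 and boundary class $\nu$. By Lemma 1(b), the $J$-disc $u=G^{-1}\circ v$ has area
$$2c+\tau\langle o,\nu\rangle=2c(1-\tau)<\hbar ,$$
so it lies in $N$. Then $y\circ u$ is harmonic and vanishes on the boundary, so $\mathrm{pr}\circ u$ is constant. Thus $u$ is a holomorphic map to one fibre $D$, and its boundary winds once around the circle $\{r=\tau\}$. It is therefore a parametrisation of a fibre disc.

Conversely, $G$ takes each fibre disc on $K_\tau$ to such a $v$. So exactly one such $v$ passes through a given point of $L$, and it is regular by Step 2. Now apply (D). ∎

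**Proof of Theorem B.** For $f\in\operatorname{int}P$, the fibres $\Phi^{-1}(tf)$ form a star-isotopy with $\alpha_t=f\cdot dq$. Together with Propositions 3 and 4, this gives
$$\operatorname{int}P\ \subset\ Sh^\star_L(X)\ \subset\ 2c\cdot\mathcal P_L^\vee\ \subset\ \bigcap_F\{p:\langle p,\nu_F\rangle>-2c\}\ =\ \operatorname{int}P .\qquad ∎$$

## 6. Proof of Theorem A

This section is independent of §§2–5. Here $L$ need not be monotone, and $X$ is any symplectic manifold for which the Fukaya algebra is defined.

Let $\Lambda_0$ be the ring of series $\sum a_iT^{\lambda_i}q^{\beta_i}$ with $a_i\in\mathbb R$, $\beta_i\in H_2(X,L)$ and $0\le\lambda_i\to\infty$. Let $\operatorname{val}$ denote the least exponent of $T$, and put $\Lambda_+=\{\operatorname{val}>0\}$. As in [STV, §4], arbitrary positive powers of $T$ are allowed. We use the following foundational results, all of which are also inputs in [STV].

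**(F1)** [FOOO, Theorem A]; see [Y] for the labelling by classes. A tame $J$ and auxiliary data give a gapped curved $A_\infty$ structure
$$m_k=\sum_\beta T^{\omega(\beta)}q^\beta m_{k,\beta}$$
on $H^*(L;\Lambda_0)$. The $m_{k,\beta}$ are defined over $\mathbb R$, and $m_{0,0}=m_{1,0}=0$. Any two choices are related by a gapped $A_\infty$ morphism $g$ with $g_0\equiv0$ and $g_1$ invertible modulo $\Lambda_+$.

**(F2)** Fukaya's trick [F, §13], [Y, §1.3.3]. Fix such a choice. Let $\phi$ be a compactly supported diffeomorphism, sufficiently $C^1$-close to the identity, with $\phi(L)$ Lagrangian. Transport by $\phi$ gives a choice for $\phi(L)$ with the same $m_{k,\beta}$. Only the areas $\omega(\beta)$ change.

**(F3)** [FOOO, Theorem A3.19]. The classical operations satisfy $m_{k,0}(x,\dots,x)=0$ for $x$ of odd degree.

By definition,
$$\Psi(L)=\inf\{\operatorname{val}m(e^b):b\in H^{odd}(L;\Lambda_+)\},\qquad m(e^b)=\sum_{k\ge0}m_k(b,\dots,b).$$
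For completeness we recall why this is independent of choices. Given $g$ from $m$ to $m'$, put $b'=\sum_kg_k(b,\dots,b)$. The morphism equation reads
$$m'(e^{b'})=\sum_{i,l\ge0}g_{i+1+l}\big(b^{\otimes i},m(e^b),b^{\otimes l}\big).$$
The term $g_1(m(e^b))$ has the same valuation as $m(e^b)$, and the other terms are of higher order. Hence $\Psi'\le\Psi$, and equality follows by symmetry.

**Lemma 5.** *Let $\mathcal B$ be the set of classes $\beta$ such that $m_{k,\beta}(x,\dots,x)\ne0$ for some $k\ge0$ and some $x\in H^{odd}(L;\mathbb R)$. Then*
$$\Psi(L)=\inf_{\beta\in\mathcal B}\omega(\beta).$$

*Proof.* If $\beta\notin\mathcal B$, the real polynomial maps $x\mapsto m_{k,\beta}(x,\dots,x)$ have zero coefficients. They therefore vanish over $\Lambda_+$ as well. This gives $\ge$.

For $\le$, let $m_{k,\beta}(x,\dots,x)\neq0$ and take $b=T^sx$ with $s>0$. In
$$m(e^b)=\sum_{l,\gamma}T^{\omega(\gamma)+ls}q^\gamma\,m_{l,\gamma}(x,\dots,x),$$
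distinct pairs $(l,\gamma)$ give distinct monomials, so nothing cancels. Hence $\Psi(L)\le\omega(\beta)+ks$. Let $s\to0$. ∎

**Proof of Theorem A.** By (F3), $0\notin\mathcal B$. Gappedness and Lemma 5 then give $\Psi>0$.

Fix $t_0$, and let $\mathcal B$ come from a choice of data for $L_{t_0}$. By (F2) and Lemma 5, for all $t\in[0,1]$ near $t_0$,
$$\Psi(L_t)=\inf_{\beta\in\mathcal B}\big(\omega(\beta)+(t-t_0)\langle f,\partial\beta\rangle\big).$$
If $\mathcal B$ is empty, this is identically $+\infty$. Otherwise it is a finite-valued infimum of affine functions, so it is concave and upper semicontinuous. A finite concave function on an interval is also lower semicontinuous, including at endpoints, so it is continuous.

Since $[0,1]$ is connected, $\Psi(L_t)$ is either identically $+\infty$, or finite, continuous and locally concave. In the second case it is concave. ∎
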